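\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\begin{document}
\title[Finite sets which test holomorphic extension]
{The finite sets which test holomorphic extension from the sphere to the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite sets $S\subset\C\PP^n$ such that holomorphic extension along the complex lines which meet $S$ forces a continuous function on the unit sphere to extend holomorphically to the ball. They are the sets which span $\C\PP^n$ and do not split into two parts orthogonal for the Hermitian form of the sphere. For $n=2$ this answers a question of Globevnik. The same sets test integrable functions and distributions. We also find all finite sets which test $C^\infty$ functions, and all which test real analytic functions.
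\newline
MSC: 32A40, 32V10, 32V25
\end{abstract}
\maketitle

\section{Introduction}

Let $\B$ be the unit ball of $\C^n$, $n\ge2$. A continuous function on $\partial\B$ extends holomorphically to $\B$ if it does so along all complex lines (Agranovsky--Val'skii \cite{AV71}, Stout \cite{S77}), or only along those which meet an open subset of $\B$ (Agranovsky--Semenov \cite{AS91}). For the lines which meet a finite set, the answer depends on the regularity of the function and on the position of the points. For real analytic functions one can use two interior points (Agranovsky \cite{A11}) or one boundary point (Baracco \cite{B12}). Two interior points also work for $C^\infty$ functions, but not for $C^k$ functions (Globevnik \cite{G12a}). For continuous functions and $n=2$, Baracco \cite{B13} proved that three non-collinear points of $\B$ are enough.

Globevnik \cite{G12b} allowed the three points to leave the ball, provided that one of the joining lines meets $\B$ and that certain Hermitian products of the points differ from $1$. He also deduced that $n+1$ affinely independent interior points are enough in $\C^n$; see Kytmanov--Myslivets \cite{KM16} for related work on $n$-circular domains. Globevnik asked whether three points of $\C^2$ are enough when none of the joining lines meets $\B$. Baracco--Fassina \cite{BF19} treated real analytic functions, with two of the points at infinity in orthogonal directions. Baracco--Pinton \cite{BP23} treated continuous functions when one joining line is tangent to the sphere. To our knowledge the question has remained open when all three lines miss $\overline\B$. We answer it as part of a necessary and sufficient condition, which holds in every dimension, for every position of the points, and without continuity.

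We embed $\C^n$ in $\PP^n=\C\PP^n$ by $z\mapsto(1,z)$ and put
$$
[Z,W]=Z_0\bar W_0-Z_1\bar W_1-\dots-Z_n\bar W_n,\qquad Z,W\in\C^{n+1}.
$$
Orthogonality and the symbol $\perp$ refer to this form. Thus $a,b\in\C^n$ are orthogonal when $\langle a,b\rangle=1$. A function $f\in L^1(\partial\B)$ \emph{extends along the lines through} $a\in\PP^n$ if, for almost every complex line $L$ through $a$ which meets $\B$, its restriction to $L\cap\partial\B$ is the boundary value of a function of the Hardy space $H^1(L\cap\B)$. For continuous $f$ this is the usual condition of extension along every such line. The definition for distributions is given below. A nonempty set $S\subset\PP^n$ is \emph{testing} for a class if every member of the class which extends along the lines through each point of $S$ is the boundary value of a holomorphic function in $\B$.

\begin{Thm}\label{t1}
For a nonempty finite set $S\subset\PP^n$ the following are equivalent.
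\begin{enumerate}
\item[(a)] $S$ lies in no hyperplane and has no partition into two nonempty, mutually orthogonal subsets.
\item[(b)] $S$ is testing for distributions on $\partial\B$.
\item[(c)] $S$ is testing for $L^1(\partial\B)$.
\item[(d)] $S$ is testing for $C^0(\partial\B)$.
\item[(e)] $S$ is testing for $C^k(\partial\B)$ for some finite $k$.
\end{enumerate}
\end{Thm}

For instance, $n+1$ points $a_0,\dots,a_n\in\C^n$ are testing exactly when the matrix $(1-\langle a_j,a_k\rangle)$ is invertible and irreducible. Statements (b) and (c) appear to be new even for three interior points of the ball of $\C^2$. Globevnik's question is the following special case.

\begin{Cor}\label{c1}
Three non-collinear points of $\PP^2$ are testing for $C^0(\partial\B)$ if and only if none of them is orthogonal to both of the others. In particular they are testing if none of their joining lines meets $\B$.
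\end{Cor}

The method also gives the complete answer for the two more regular classes. For pairs of points of $\C^2$, part (i) below is known from \cite{G12a} and \cite{BP23}.

\begin{Thm}\label{t2}
Let $S\subset\PP^n$ be nonempty and finite.
\begin{enumerate}
\item[(i)] $S$ is testing for $C^\infty(\partial\B)$ if and only if there is no $c\in\overline\B$ with $S\subset\{c\}\cup c^\perp$.
\item[(ii)] $S$ is testing for $C^\omega(\partial\B)$ if and only if there is no $c\in\B$ with $S\subset\{c\}\cup c^\perp$.
\end{enumerate}
\end{Thm}

Theorem \ref{t1} and its corollary are proved in Section \ref{s2}, without use of the earlier testing theorems. Theorem \ref{t2} is proved in Section \ref{s3}, where we use one theorem from \cite{G12a} and one from \cite{B12}.

We now fix the language of the proofs. A projective subspace and the corresponding linear subspace of $\C^{n+1}$ are denoted by the same letter. Points of $\B$, $\partial\B$ and $\PP^n\setminus\overline\B$ are represented by positive, null and negative vectors. The group $U(1,n)$ of the form acts by automorphisms of $\B$. If a subspace $\Lambda$ contains a point $c\in\B$, then $\C^{n+1}=\Lambda\oplus\Lambda^\perp$, and some automorphism takes $c$ to $0$ and $\Lambda$ to $\{y=0\}$, where $z=(x,y)$ is a splitting of the coordinates.

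An \emph{axis} is either a proper projective subspace $\Lambda$ which meets $\B$, or a single point of $\partial\B$. In the first case let $A$ be the orthogonal projection of $\C^{n+1}$ onto $\Lambda$. In the second let $AZ=[Z,P]P$, where $P$ represents the point; the choice of $P$ changes $A$ only by a positive factor. The \emph{flow} of the axis is
$$
\gamma_t=\exp(-itA).
$$
Since $A$ is self-adjoint, $\gamma_t\in U(1,n)$ for real $t$. For $\Lambda=\{y=0\}$ we have $\gamma_t(x,y)=(x,e^{it}y)$. To a point $a\in\PP^n$ we attach the axis
$$
\Lambda_a=\{a\}\ \text{ if } a\in\overline\B,\qquad
\Lambda_a=a^\perp\ \text{ if } a\notin\overline\B.
$$
Its flow preserves every line through $a$.

The \emph{spectrum} of a tempered function on $\R$ is the support of its Fourier transform, normalized so that $e^{i\lambda t}$ has spectrum $\{\lambda\}$. Let $\sigma$ be the normalized measure of the sphere; we write the action of distributions as an integral. A distribution $f$ \emph{extends along the lines through} $a$ if, for the flow of $\Lambda_a$ and every $\varphi\in C^\infty(\partial\B)$,
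\begin{equation}\label{spec}
t\mapsto\int_{\partial\B}(f\circ\gamma_t)\,\varphi\,d\sigma
\quad\text{has spectrum in }[0,\infty).
\end{equation}

A \emph{kernel} is a function $F(z,w)$ on $\B\times\B$, holomorphic in $(z,\bar w)$, such that for some $C$ and some integer $M\ge0$
\begin{equation}\label{growth}
|F(z,w)|\le C(1-|z|^2)^{-M}(1-|w|^2)^{-M}.
\end{equation}
Every distribution $f$ has a kernel, its polarized invariant Poisson integral
\begin{equation}\label{poisson}
F_f(z,w)=\int_{\partial\B}
\frac{(1-\langle z,w\rangle)^n\,f(\zeta)\,d\sigma(\zeta)}
{(1-\langle z,\zeta\rangle)^n(1-\langle\zeta,w\rangle)^n}.
\end{equation}
An axis is \emph{admissible} for a kernel $F$ if there is an integer $N\ge0$ such that all the functions $t\mapsto F(\gamma_tz,\gamma_tw)$, $z,w\in\B$, have spectrum in $[-N,\infty)$.

The proof rests on the fact that admissibility is preserved by operations which do not preserve the sphere. It passes to intersections of hyperplanes, and it survives when $\B$ is replaced by a slightly smaller ball. Moreover, two admissible axes which cross a common normal line at different points make all points of that line in $\B$ admissible. Under condition (a), these operations show that every point of $\B$ is admissible for $F_f$, and this forces $F_f$ to be independent of $w$.

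Several ingredients come from earlier work. The invariant Poisson integral was brought to this problem by Agranovsky \cite{A10}. Expansion in the variables transverse to a joining line is used in \cite{A10,A11,G12a,G12b}. Theorem \ref{key} below is modelled on \cite[Theorem 1.2]{G12b}, and the use of Liouville's theorem over the segment between two centres comes from Tumanov \cite{T07} and Globevnik \cite{G12a,G12b}. The flow of a boundary point appears in \cite{BP23}. Our counterexamples adapt those of Kytmanov--Myslivets, Globevnik and Agranovsky presented in \cite{G12a,G12b}, and that of \cite{BP23}.

\section{Proof of Theorem~\ref{t1}}\label{s2}

Condition (a) can be restated as follows:
\begin{equation}\label{irr}
\text{there is no subspace $\emptyset\ne\Lambda\ne\PP^n$ with $S\subset\Lambda\cup\Lambda^\perp$.}
\end{equation}
Indeed, if (a) fails, take for $\Lambda$ the span of $S$ or of one of its two parts. Conversely, if $S\subset\Lambda\cup\Lambda^\perp$ and $S$ lies in no hyperplane, then $S\cap\Lambda$ and $S\setminus\Lambda$ are nonempty and orthogonal.

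For real $t$ the matrices $\gamma_t^{\pm1}$ are $O(1+|t|)$. Hence the derivatives of $\gamma_t^{\pm1}$ on the sphere grow at most polynomially in $t$, and so does the function in \eqref{spec}. Recall that a tempered function $\phi$ has spectrum in $[0,\infty)$ if and only if $\int\phi\psi\,dt=0$ for all Schwartz functions $\psi$ with spectrum in $[0,\infty)$. This property is preserved under multiplication by integer powers of $t+i$.

We regard a kernel also as a function $F(Z,W)$ of two positive vectors, homogeneous of degree zero in each. The quantity $1-|z|^2$ in \eqref{growth} is comparable to $[Z,Z]/|Z|^2$.

\begin{Lem}\label{basic}
{\rm(i)} If $f\in L^1(\partial\B)$ extends along the lines through $a$, then it satisfies \eqref{spec}.

{\rm(ii)} A distribution $f$ is determined by $F_f$, and $F_{f\circ U}(z,w)=F_f(Uz,Uw)$ for $U\in U(1,n)$. If $f$ satisfies \eqref{spec}, then $\Lambda_a$ is admissible for $F_f$.
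\end{Lem}

\begin{proof}
(i) For $\zeta\in\partial\B\setminus a^\perp$, the line $L$ through $a$ and $\zeta$ meets $\B$ and is transversal to the sphere. Hence a null set of lines through $a$ covers a null subset of the sphere. If $a\notin\partial\B$, then $\gamma_t\zeta=m(e^{it})$, where $m$ is a M\"obius map of the unit disc onto $L\cap\B$. If $a\in\partial\B$, then $t\mapsto\gamma_t\zeta$ is a M\"obius map of the upper half-plane onto $L\cap\B$. So, for almost every $\zeta$, the function $t\mapsto f(\gamma_t\zeta)$ is periodic with no negative frequencies, or belongs to $(t+i)^2H^1(\R)$. In both cases it annihilates the functions $\psi$ above. Since $\|f\circ\gamma_t\|_{L^1}$ grows at most polynomially, Fubini's theorem gives \eqref{spec}.

(ii) If $F_f=0$, the Taylor expansion of $(1-\langle z,w\rangle)^{-n}F_f$ shows that $f$ annihilates all monomials $\bar\zeta^\alpha\zeta^\beta$, so $f=0$. For smooth $f$ and $z=w$, the transformation rule is the invariance of the Poisson integral \cite[Section 3.3]{R80}. It extends to all $(z,w)$ by polarization and to distributions by density. The last assertion follows by taking for $\varphi$ the function against which $f$ is integrated in \eqref{poisson}.
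\end{proof}

Admissibility is invariant under automorphisms, because these conjugate the flows. Given an axis, put $g_\tau=\gamma_{i\tau}=e^{\tau A}$ for real $\tau$, and
\begin{equation}\label{Q}
Q_\tau(Z)=[g_\tau Z,g_\tau Z]=[Z,Z]+\kappa(\tau)[AZ,Z].
\end{equation}
Here $\kappa(\tau)=e^{2\tau}-1$ if the axis meets $\B$, and $\kappa(\tau)=2\tau$ otherwise. Since $[AZ,Z]>0$ for positive $Z$, we have $\gamma_t\B\subset\B$ whenever $\Im t\ge0$.

\begin{Lem}\label{ext}
If an axis is admissible for a kernel $F$, there are kernels $F_\tau$, $\tau\ge0$, such that
\begin{equation}\label{Ftau}
F_\tau(z,g_\tau w)=F(g_\tau z,w),\qquad z,w\in\B.
\end{equation}
They satisfy \eqref{growth} with the same $M$ as $F$, uniformly for $\tau$ in bounded sets.
\end{Lem}

\begin{proof}
The continuous function $t\mapsto e^{iNt}(t+i)^{-4M}F(\gamma_tz,\gamma_tw)$ has spectrum in $[0,\infty)$ and is bounded on $\R$ by a constant times the right side of \eqref{growth}. Its Poisson integral in the upper half-plane is therefore holomorphic in $(t,z,\bar w)$ and has the same bound. Thus $F(\gamma_tz,\gamma_tw)$ has an extension $\Phi(t,z,w)$, continuous for $\Im t\ge0$ and holomorphic for $\Im t>0$, and $F_\tau=\Phi(i\tau,\cdot,\cdot)$ satisfies the required estimate.

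The functions $\Phi(t,z,g_\tau w)$ and $F(\gamma_tz,\gamma_{\bar t}g_\tau w)$ are continuous for $0\le\Im t\le\tau$, holomorphic in $t$ inside this strip, and equal for real $t$. So they are equal at $t=i\tau$, which is \eqref{Ftau}.
\end{proof}

\begin{Rem}\label{an}
If $f$ is real analytic, then $t\mapsto f(e^{it}\,\cdot)$ extends holomorphically, with values in $C^0(\partial\B)$, to a strip $|\Im t|<\varepsilon$. The kernels of these functions provide $\Phi$ in that strip. Hence for $F=F_f$ and small $\tau>0$ there is a kernel $F_\tau$ which satisfies \eqref{Ftau} with $g_\tau z=e^{-\tau}z$, whether or not the axis $\{0\}$ is admissible.
\end{Rem}

For a splitting $z=(x,y)$, $w=(u,v)$, we give \emph{weight} $0$ to the variables $x$ and $\bar u$, weight $1$ to the variables $y$, and weight $-1$ to the variables $\bar v$. The Taylor series of a kernel at $(0,0)$ converges absolutely and locally uniformly on $\B\times\B$. So the axis $\{y=0\}$ is admissible, with constant $N$, if and only if all monomials which occur in this series have weight at least $-N$.

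For $g\in GL(n+1,\C)$ let $g^\dagger$ be the inverse of its adjoint, so that $[gZ,g^\dagger W]=[Z,W]$. We have $U^\dagger=U$ for $U\in U(1,n)$, and $g_\tau^\dagger=g_\tau^{-1}$.

\begin{Lem}\label{weights}
Let $F$ be a kernel, and in {\rm(i)} and {\rm(ii)} let $\Lambda$ be an admissible axis which meets $\B$.
\begin{enumerate}
\item[(i)] If $g$ maps $\{y=0\}$ onto $\Lambda$ and $g(0),g^\dagger(0)\in\B$, then the weights in the Taylor series of $F(gz,g^\dagger w)$ at $(0,0)$ are bounded below.
\item[(ii)] Let $c\in\B$, $gc\in\Lambda\cap\B$ and $g^\dagger c\in\B$. If a kernel $G$ equals $F(gz,g^\dagger w)$ near $(c,c)$, then $g^{-1}\Lambda$ is admissible for $G$.
\item[(iii)] If $H_1,\dots,H_k$ are admissible hyperplanes with linearly independent equations, and their intersection meets $\B$, then this intersection is admissible.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Replacing $F$ by $F(U\cdot,U\cdot)$ and $g$ by $U^{-1}g$ for a suitable automorphism $U$, we may assume that $\Lambda=\{y=0\}$. Then $g$ preserves $\Lambda$ and $g^\dagger$ preserves $\Lambda^\perp$. Therefore
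$$
g(x,y)=\frac{(l_1(x,y),\,Ry)}{l_0(x,y)},\qquad
g^\dagger(u,v)=\frac{(m_1(u),\,m_2(u,v))}{m_0(u)},
$$
where $R$ is linear, the $l_j$ and $m_j$ are affine, and the denominators do not vanish at $0$. In the Taylor series substituted for $x$, $y$, $\bar u$, $\bar v$, all weights are thus at least $0$, $1$, $0$, $-1$ respectively. A monomial of weight at least $-N$ becomes a series of such monomials. The resulting sum over the monomials of $F$ converges uniformly near $(0,0)$, because $(g(0),g^\dagger(0))\in\B\times\B$. This proves (i).

(ii) Apply (i) to $gU$, where the automorphism $U$ takes $0$ to $c$ and $\{y=0\}$ to $g^{-1}\Lambda$.

(iii) We may assume that the intersection is $\{y=0\}$, $y\in\C^k$. Choose $g(x,y)=(x,Ry)$, with $R\in GL(k,\C)$, which maps $\{y_j=0\}$ onto $H_j$ for every $j$. Then $g^\dagger(u,v)=(u,(R^*)^{-1}v)$. By (i), for each $j$ the difference $\deg_{y_j}-\deg_{\bar v_j}$ is bounded below on the monomials of $F(gz,g^\dagger w)$. The sum of these $k$ differences is the weight attached to $\{y=0\}$. This weight is not changed by linear substitutions in $y$ and in $v$, so it is bounded below on the monomials of $F$.
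\end{proof}

Let $\ell$ be a line which meets $\B$. We say that $\ell$ is \emph{normal} to the axis $\Lambda$, with \emph{foot} $p\in\ell\cap\Lambda$, if either $\Lambda=\{p\}$, or $p\in\B$ and $\ell$ meets $\Lambda^\perp$. In both cases the restriction of $A$ to $\ell$ is a positive multiple of $X\mapsto[X,P]P$, where $P$ represents $p$. In particular $A$ preserves $\ell$, and hence $\ell^\perp$. Every line $\ell$ through $a$ which meets $\B$ is normal to $\Lambda_a$. Its foot is $a$ if $a\in\overline\B$, and is the point $\ell\cap a^\perp\in\B$ otherwise.

The next theorem is the main analytic step.

\begin{Thm}\label{key}
Let $F$ be a kernel. If a line $\ell$ is normal to two admissible axes, with distinct feet, then every point of $\ell\cap\B$ is admissible.
\end{Thm}

\begin{proof}
Write $z=(z_1,z')$. After an automorphism, $\ell=\{z'=0\}$ and the feet are $(p,0)$ and $(q,0)$ with $-1\le p<q\le1$. Split vectors as $Z=(X,Z')$ and $W=(Y,W')$, with $X,Y\in\C^2$, and expand
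$$
F(Z,W)=\sum_{\alpha,\beta}F_{\alpha\beta}(X,Y)\,(Z')^\alpha(\bar W')^\beta .
$$
The coefficient $F_{\alpha\beta}$ is defined for positive $X,Y$, is holomorphic in $(X,\bar Y)$, and is homogeneous of degree $-|\alpha|$ in $X$ and $-|\beta|$ in $\bar Y$. Fix $\alpha,\beta$. For $|s|<1$ put
$$
X=(1,s),\quad X^\sharp=(\bar s,1),\quad Y=(1,0)+\bar\xi X^\sharp,
\quad G(s,\xi)=F_{\alpha\beta}(X,Y).
$$
Then $[X,X^\sharp]=0$, and $\xi$ parametrizes the affine line $[X,Y]=1$. The function $G$ is holomorphic on $\{|s|<1,\ |\xi|<|1+s\xi|\}$, which contains $\{|s|<1,\ |\xi|<\frac12\}$. We claim that
\begin{equation}\label{deg}
G(s,\cdot)\text{ is a polynomial of degree at most }
d=2M+\frac{|\alpha|-|\beta|}2 ,
\end{equation}
which means $G=0$ if $d<0$. The Taylor coefficients of $G$ in $\xi$ are holomorphic in $s$, so it is enough to prove \eqref{deg} for real $s\in(p,q)$. Fix such an $s$. The constants below may depend on $s,\alpha,\beta$, but not on $\tau$ or $\xi$.

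Consider the axis with foot $p$, and put $P=(1,p)$. On $\C^2$, formula \eqref{Q} reads $Q_\tau(V)=[V,V]+\rho\kappa(\tau)|[V,P]|^2$ with $\rho>0$, and $\rho=(1-p^2)^{-1}$ if $|p|<1$. The function $\tau\mapsto Q_{-\tau}(X)$ is positive at $0$ and has negative derivative. Its limit at $+\infty$ is $-(s-p)^2/(1-p^2)$ if $|p|<1$, and $-\infty$ if $|p|=1$. So it has a zero $\tau_0>0$, and
\begin{equation}\label{QX}
Q_{-\tau}(X)\ge C^{-1}(\tau_0-\tau),\qquad 0\le\tau\le\tau_0.
\end{equation}
The vector $g_{\tau_0}X^\sharp\in\C^2$ is orthogonal to the null vector $g_{-\tau_0}X$, and is therefore a multiple of it. Hence $Q_{\tau_0}(X^\sharp)=0$, that is, $\rho\kappa(\tau_0)(s-p)^2=1-s^2$. This gives
\begin{equation}\label{b}
b(\xi):=Q_{\tau_0}(Y)=1+\frac{1-s^2}{(s-p)^2}+2\,\frac{1-sp}{s-p}\,\Re\xi .
\end{equation}
The coefficient of $\Re\xi$ is positive. For $0\le\tau<\tau_0$ we have $Q_\tau(X^\sharp)<0$, so the sets $D_\tau=\{\xi:Q_\tau(Y)>0\}$ are discs. They increase with $\tau$, and their union is the half-plane $\{b>0\}$.

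By Lemma \ref{ext}, the function $F_\tau(g_{-\tau}Z,g_\tau W)$ is defined where $Q_{-\tau}(Z)>0$ and $Q_\tau(W)>0$, and it equals $F(Z,W)$ when in addition $W$ is positive. For $0\le\tau\le\tau_0$ its modulus is at most
$$
C\bigl(|Z|^2/Q_{-\tau}(Z)\bigr)^M\bigl(|W|^2/Q_\tau(W)\bigr)^M .
$$
For $\tau<\tau_0$, its coefficient of $(Z')^\alpha(\bar W')^\beta$ continues $G(s,\cdot)$ from $D_0$ to $D_\tau$. Thus $G(s,\cdot)$ extends holomorphically to $\{b>0\}$.

Since $A$ preserves $\ell$ and $\ell^\perp$, we have $Q_{-\tau}(Z)\ge Q_{-\tau}(X)-C|Z'|^2$ and $Q_\tau(W)\ge Q_\tau(Y)-C|W'|^2$. Apply Cauchy's inequalities in $Z'$ and $\bar W'$, on polydiscs whose radii are small fixed multiples of $Q_{-\tau}(X)^{1/2}$ and $Q_\tau(Y)^{1/2}$. We obtain
\begin{equation}\label{cauchy}
|G(s,\xi)|\le C\,|Y|^{2M}\,Q_{-\tau}(X)^{-M-|\alpha|/2}\,
Q_\tau(Y)^{-M-|\beta|/2},\qquad\xi\in D_\tau .
\end{equation}
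Now let $\Re\xi\ge0$. Then $|Y|$ is comparable to $1+|\xi|$, and $b(\xi)$ to $1+|\Re\xi|$. Choose $\tau=\tau_0-\varepsilon b(\xi)/|Y|^2$. We have $b(\xi)\le C|Y|^2$ and $Q_\tau(Y)\ge b(\xi)-C(\tau_0-\tau)|Y|^2$. So, for a small $\varepsilon>0$ independent of $\xi$, we get $\tau\ge0$ and $Q_\tau(Y)\ge b(\xi)/2$. By \eqref{QX} and \eqref{cauchy},
\begin{equation}\label{poly}
|G(s,\xi)|\le C(1+|\xi|)^{4M+|\alpha|}\,
(1+|\Re\xi|)^{-2M-(|\alpha|+|\beta|)/2}.
\end{equation}

For the axis with foot $q$, the coefficient of $\Re\xi$ in \eqref{b} is negative, because $s<q$. The same argument extends $G(s,\cdot)$ to a half-plane containing $\{\Re\xi\le0\}$, and gives \eqref{poly} for $\Re\xi\le0$. The two half-planes intersect in a strip which contains $D_0$, so the two extensions define an entire function. By \eqref{poly} it is a polynomial, and \eqref{poly} for real $\xi$ bounds its degree by $d$. This proves \eqref{deg}.

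By homogeneity, \eqref{deg} says that for every positive $X\in\C^2$ the restriction of $F_{\alpha\beta}(X,\cdot)$ to the line $[X,Y]=1$ is a polynomial in $\bar Y$ of degree at most $d$. This statement is invariant under $U(1,1)$, acting on $\C^2$ and fixing $Z'$. That group is transitive on $\ell\cap\B$, so it remains only to deduce from \eqref{deg} that $0$ is admissible.

Write $G(s,\xi)=\sum_{0\le m\le d}h_m(s)\xi^m$. The term of index $(\alpha,\beta)$ in $F(z,w)$ is
$$
\sum_{0\le m\le d}h_m(z_1)\,
\frac{\bar w_1^{\,m}\,(z')^\alpha(\bar w')^\beta}{(1-z_1\bar w_1)^{m+|\beta|}} .
$$
For the axis $\{0\}$, each $z_j$ has weight $1$ and each $\bar w_j$ has weight $-1$. The monomials of the $m$-th summand have weight at least $|\alpha|-|\beta|-m$. Since $m\le d$, this number is at least $m-4M\ge-4M$. The bound does not depend on $\alpha,\beta$, so $0$ is admissible.
\end{proof}

Let $E(F)$ be the set of points of $\B$ which are admissible for $F$. In the next two lemmas $f$ is a distribution, $F=F_f$, and $\Lambda_a$ is admissible for every $a\in S$.

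\begin{Lem}\label{linear}
If $E(F)\ne\emptyset$, then $E(F)=\Sigma\cap\B$ for a projective subspace $\Sigma$, and $S\subset\Sigma\cup\Sigma^\perp$.
\end{Lem}

\begin{proof}
By Theorem \ref{key}, if a line $\ell$ contains two points of $E=E(F)$, then $\ell\cap\B\subset E$. So $E$ is convex and its real affine hull is a complex affine subspace. Let $\Sigma$ be the projective closure of this hull. Being convex, $E$ has an interior point relative to $\Sigma$. The lines of $\Sigma$ through that point show that $E=\Sigma\cap\B$.

Suppose that $a\in S$ lies neither in $\Sigma$ nor in $\Sigma^\perp$. Since $E$ spans $\Sigma$, there is $c\in E\setminus a^\perp$. The line $\ell$ through $a$ and $c$ is normal to $\{c\}$ with foot $c$, and to $\Lambda_a$ with foot $a$ or $\ell\cap a^\perp$. The feet are distinct, so $\ell\cap\B\subset E$. Then $a\in\ell\subset\Sigma$, a contradiction.
\end{proof}

The next lemma produces a first admissible point. This is where the configurations whose joining lines miss the ball are handled.

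\begin{Lem}\label{nonempty}
The set $E(F)$ is nonempty in each of the following cases:
\begin{enumerate}
\item[(i)] there is no $c\in\overline\B$ with $S\subset c^\perp$;
\item[(ii)] $f$ is real analytic, $S\cap\partial\B=\emptyset$, and there is no $c\in\B$ with $S\subset c^\perp$.
\end{enumerate}
\end{Lem}

\begin{proof}
We first prove a statement about an arbitrary kernel $G$.

\smallskip
$(*)$ \emph{If a subspace $\Lambda$ and a hyperplane $H$ both meet $\B$ and are admissible for $G$, and $\Lambda\cap H\cap\overline\B=\emptyset$, then $E(G)\ne\emptyset$.}
\smallskip

Write $H=V^\perp$, with $V$ negative, and $V=P+P'$ with $P\in\Lambda$, $P'\in\Lambda^\perp$. The linear space $\Lambda\cap P^\perp=\Lambda\cap H$ is negative definite or zero, whereas $\Lambda$ contains a positive vector. Hence $P$ is nonzero and not null, $\Lambda=\C P\oplus(\Lambda\cap H)$, and $P$ is positive. Since $V$ is negative, $P'\ne0$. The line spanned by $P$ and $P'$ is normal to $\Lambda$. It contains $V$, so it is also normal to $H$. The feet lie in the disjoint sets $\Lambda\cap\B$ and $H\cap\B$, and Theorem \ref{key} gives $(*)$.

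If $S$ meets $\B$, the lemma is trivial. If $S$ contains a point $a\in\partial\B$, we are in case (i), and there is $b\in S\setminus a^\perp$. The form has signature $(1,1)$ on the span of $a$ and $b$, so the line through them meets $\B$. It is normal to $\Lambda_a$ with foot $a$, and to $\Lambda_b$ with a foot which is $b$ or lies in $\B$. Theorem \ref{key} applies.

There remains the case $S\cap\overline\B=\emptyset$. The hyperplanes $a^\perp$, $a\in S$, are admissible and each meets $\B$, but they have no common point in $\B$. Choose a minimal subfamily $H_0,\dots,H_k$ with no common point in $\B$. By minimality, $k\ge1$, the equations of $H_1,\dots,H_k$ are independent, and $\Lambda=H_1\cap\dots\cap H_k$ meets $\B$. By Lemma \ref{weights}(iii), $\Lambda$ is admissible. If $\Lambda\cap H_0$ misses $\overline\B$, we conclude by $(*)$.

Otherwise, by strict convexity, $\Lambda\cap H_0\cap\overline\B$ is a single point $e\in\partial\B$. We shrink the ball away from $e$. In case (i), choose $b\in S\setminus e^\perp$, and let $g=g_\tau$ and $G=F_\tau$ be given by Lemma \ref{ext} for the axis $b^\perp$. In suitable coordinates $b^\perp=\{y=0\}$ and $g(x,y)=(x,e^{-\tau}y)$, so $g\overline\B\subset\B\cup(b^\perp\cap\partial\B)$ for $\tau>0$. In case (ii), take $g=g_\tau$ and $G=F_\tau$ from Remark \ref{an}. In both cases, for small $\tau>0$,
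$$
g\overline\B\subset\overline\B\setminus\{e\},\qquad
G(z,w)=F(gz,g^{-1}w)\quad(z\in\B,\ w\in g\B).
$$
Fix $c_0\in\Lambda\cap\B$. For small $\tau$ the points $g^{-1}c_0$ and $g^{-2}c_0$ lie in $\B$. Lemma \ref{weights}(ii), applied at $g^{-1}c_0$, shows that $g^{-1}\Lambda$ meets $\B$ and is admissible for $G$. The same holds for $g^{-1}H_0$. These two subspaces have no common point in $\overline\B$, so by $(*)$ there is $c\in E(G)$.

Finally, $F(z,w)=G(g^{-1}z,gw)$ near $(gc,gc)$, and $c$, $gc$, $g^2c$ lie in $\B$. We apply Lemma \ref{weights}(ii) at $gc$, to the axis $\{c\}$ and the matrix $g^{-1}$, with $F$ and $G$ interchanged. It gives $gc\in E(F)$.
\end{proof}

\begin{Lem}\label{hol}
If $f$ is a distribution and $E(F_f)=\B$, then $f$ is the boundary value of a holomorphic function in $\B$.
\end{Lem}

\begin{proof}
Put $F=F_f$, and for each multi-index $\beta$ define a holomorphic function on $\B$ by
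$$
T_\beta(z)=\int_{\partial\B}
\frac{(\zeta-z)^\beta f(\zeta)}{(1-\langle z,\zeta\rangle)^n}\,d\sigma(\zeta).
$$
If $0$ is admissible with constant $N$, then $F(0,w)$ is a polynomial in $\bar w$ of degree at most $N$. By invariance, if $z$ is admissible with constant $N$ and $Z=(1,z)$, then the restriction of $F(Z,\cdot)$ to the affine hyperplane $[Z,W]=1$ is a polynomial in $\bar W$ of degree at most $N$. Parametrize this hyperplane by $\bar W=(1+z\cdot\xi,\xi)$, where $\xi\in\C^n$ and $z\cdot\xi=\sum z_j\xi_j$. For small $\xi$, formula \eqref{poisson} becomes
\begin{equation}\label{gen}
F(Z,W)=\int_{\partial\B}
\frac{f(\zeta)\,d\sigma(\zeta)}{(1-\langle z,\zeta\rangle)^n(1-(\zeta-z)\cdot\xi)^n}
=\sum_\beta c_\beta T_\beta(z)\xi^\beta,
\end{equation}
with constants $c_\beta>0$ and $c_0=1$. So $\B$ is the union over $N$ of the analytic sets $\{z:T_\beta(z)=0\text{ for all }|\beta|>N\}$. One of them has positive measure, and is therefore all of $\B$. Thus $T_\beta\equiv0$ for large $|\beta|$.

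On the sphere, $\sum_j(\zeta_j-z_j)\bar\zeta_j=1-\langle z,\zeta\rangle$. If $e_j$ denotes the $j$-th unit multi-index, differentiation under the integral gives
$$
\sum_{j=1}^n\frac{\partial T_{\beta+e_j}}{\partial z_j}
=-(|\beta|+n)T_\beta+nT_\beta=-|\beta|\,T_\beta .
$$
By descending induction, $T_\beta\equiv0$ for all $\beta\ne0$. By \eqref{gen}, $F(z,w)=T_0(z)$.

The function $T_0$ grows at most like a power of $(1-|z|)^{-1}$, so $T_0(r\,\cdot)$ converges to a distribution $f_0$ on the sphere as $r\to1$. By the Cauchy formula of the ball, the kernel of $T_0(r\,\cdot)$ is $T_0(rz)$. Hence $F_{f_0}=F$, and $f=f_0$.
\end{proof}

The extension $T_0$ is the invariant Poisson integral of $f$. It therefore belongs to $H^p(\B)$ if $f\in L^p$, $1\le p\le\infty$, and it is continuous on $\overline\B$ if $f$ is continuous \cite[Section 3.3]{R80}. Our last lemma supplies the counterexamples.

\begin{Lem}\label{examples}
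Let $S$ be finite.
\begin{enumerate}
\item[(i)] If $S\subset\{c\}\cup c^\perp$ with $c\in\B$, then $S$ is not testing for $C^\omega$.
\item[(ii)] If $S\subset c^\perp$ with $c\in\partial\B$, then $S$ is not testing for $C^\infty$.
\item[(iii)] If $S\subset\Lambda\cup\Lambda^\perp$, where $\Lambda$ meets $\B$ and $0<\dim\Lambda<n$, then $S$ is not testing for any $C^k$, $k<\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
In each case we first normalize by an automorphism. We then choose vectors representing the points of $S$ and put $\Pi(z)=\prod_{a\in S}[(1,z),a]$, a nonzero polynomial.

Let $L$ be a line through $a\in S$ which meets $\B$. Let $\mu,\mu'$ be linear forms on $\C^{n+1}$ with $\mu'(a)=0$ and $\mu'|_L\not\equiv0$. We claim that
\begin{equation}\label{refl}
\Pi\cdot\overline{(\mu/\mu')}\quad\text{extends holomorphically along }L .
\end{equation}
Indeed, $z\mapsto z^*=L\cap z^\perp$ is an antiholomorphic involution of $L$ which fixes each point of $L\cap\partial\B$. So $\overline{(\mu/\mu')(z^*)}$ is a rational function on $L$ which extends $\overline{(\mu/\mu')}$ from the circle. It has at most a simple pole, at $a^*$. If $a^*\in\overline\B$, then $\Pi(a^*)=0$, and \eqref{refl} follows.

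(i) Let $c=0$, so that $c^\perp=\{Z_0=0\}$, and take
$$
f=\Pi(z)\,|z_1|^2 .
$$
The factor $|z_1|^2$ is constant on the circles cut by the lines through $0$. For $a\in c^\perp$, use \eqref{refl} with $\mu/\mu'=Z_1/Z_0$.

(ii) Let $c=(1,0,\dots,0)\in\C^n$, so that $c^\perp=\{Z_0=Z_1\}$, and take
$$
f=\frac{\Pi(z)\exp\bigl(-(1-z_1)^{-1/2}\bigr)}{1-\bar z_1},\qquad f(c)=0.
$$
The exponential is holomorphic in $\B$, smooth on $\overline\B$ and flat at $c$. So $f$ is smooth, and \eqref{refl} applies with $\mu/\mu'=Z_0/(Z_0-Z_1)$.

(iii) Let $\Lambda=\{y=0\}$, with $z_1$ among the variables $x$ and $z_n$ among the variables $y$. Take
$$
f=\Pi(z)\,z_n^{k+3}/|y|^2,\qquad f=0\ \text{ for } y=0,
$$
which is of class $C^k$. On a line through a point of $\Lambda^\perp$, $x$ is constant, so $|y|^2=1-|x|^2$ is constant on the circle. On a line through $a\in S\cap\Lambda$, either $z_n\equiv0$ and $f=0$, or $|z_n|^2/|y|^2$ is a positive constant. In the latter case $f$ is a constant multiple of $\Pi\,z_n^{k+2}/\bar z_n$, and \eqref{refl} applies with $\mu/\mu'=Z_0/Z_n$.

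In all three cases $f$ extends along every line which meets $S$ and $\B$. But $f$ is not annihilated by the tangential operator $z_n\partial_{\bar z_1}-z_1\partial_{\bar z_n}$, so it does not extend to $\B$.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{t1}]
Assume (a), and let $f$ be a distribution which extends along the lines through each point of $S$. By Lemma \ref{basic}(ii), the axes $\Lambda_a$, $a\in S$, are admissible for $F_f$. Since $S$ lies in no hyperplane, Lemma \ref{nonempty}(i) gives $E(F_f)\ne\emptyset$. By Lemma \ref{linear} and \eqref{irr}, $E(F_f)=\B$. Lemma \ref{hol} now gives (b).

The implication (b)$\Rightarrow$(c) follows from Lemma \ref{basic}(i), and (c)$\Rightarrow$(d)$\Rightarrow$(e) are clear.

Suppose that (a) fails, so that $S\subset\Lambda\cup\Lambda^\perp$ with $\emptyset\ne\Lambda\ne\PP^n$. If $\Lambda\cap\Lambda^\perp$ contains a point $c$, then $c\in\partial\B$ and $S\subset c^\perp$, and Lemma \ref{examples}(ii) applies. Otherwise $\C^{n+1}=\Lambda\oplus\Lambda^\perp$, so one of the two subspaces, say $\Lambda$, meets $\B$. Then Lemma \ref{examples}(i) applies if $\Lambda$ is a point, and Lemma \ref{examples}(iii) applies if it is not. In all cases (e) fails.
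\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The first assertion is (a)$\Leftrightarrow$(d). Suppose that no joining line of $a,b,c$ meets $\B$, and that $c$ is orthogonal to $a$ and $b$. Then the line through $a$ and $b$ is $c^\perp$. It misses $\B$, so $c\in\overline\B$. If $c\in\B$, the line through $a$ and $c$ meets $\B$. If $c\in\partial\B$, then $c\in c^\perp$ and the points are collinear. Both are excluded.
\end{proof}

\begin{Rem}
The proof of (a)$\Rightarrow$(b) uses only that the axes $\Lambda_a$ are admissible. So, for $a\in S\cap\B$, the extensions along the lines through $a$ may have a pole at $a$, of order bounded independently of the line. That proof does not use the finiteness of $S$. The converse does need it, since the hyperplane at infinity meets every line and is therefore testing.
\end{Rem}

\section{Proof of Theorem~\ref{t2}}\label{s3}

We use the following two published results.
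\begin{enumerate}
\item[(G)] (Globevnik \cite[Theorem 1.1]{G12a}.) If $n=2$ and $f\in C^\infty(\partial\B)$ extends along the lines through two distinct points of $\B$, then $f$ extends holomorphically to $\B$.
\item[(B)] (Baracco \cite[Theorem 1.1]{B12}.) If $n\ge2$ and $f\in C^\omega(\partial\B)$ extends along the lines through one point of $\partial\B$, then $f$ extends holomorphically to $\B$.
\end{enumerate}
The analogue of (G) for $n>2$ is also known; see the remark after Corollary 1.3 of \cite{G12b}. We need a version with poles, and we derive it from (G) as stated.

\begin{Lem}\label{smooth}
If $f\in C^\infty(\partial\B)$ and $E(F_f)$ contains two distinct points, then $f$ extends holomorphically to $\B$.
\end{Lem}

\begin{proof}
Suppose that $0$ is admissible with constant $N$. The Fourier components of $f$ of index less than $-N$ for the rotation $\zeta\mapsto e^{it}\zeta$ have zero kernel, so they vanish. Hence $f$ extends meromorphically along every line through $0$, with at most a pole of order $N$ at $0$. By invariance the same holds at any admissible point of $\B$.

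Write $z=(z_1,z')$ and assume that the two given points lie on $\{z'=0\}$. For large $N$, the function $h=z_n^Nf$ extends holomorphically along all lines through either point. By (G), it extends holomorphically to the section of $\B$ by each plane $\{(z_1,\lambda v):z_1,\lambda\in\C\}$, where $v\in\C^{n-1}$ and $|v|=1$. Let $h=\sum h_\nu$ be its Fourier series for the rotation $z'\mapsto e^{it}z'$, which converges in $C^\infty(\partial\B)$. Then $h_\nu=0$ for $\nu<0$, and for $\nu\ge0$
$$
h_\nu(z_1,\lambda v)=\lambda^\nu k_\nu(z_1,v),
$$
where $k_\nu(\cdot,v)$ is holomorphic in the unit disc.

The Taylor series at $z'=0$ of the smooth function $h_\nu(e^{i\theta}\sqrt{1-|z'|^2},z')$ contains only monomials $(z')^\alpha(\bar z')^\beta$ with $|\alpha|-|\beta|=\nu$. So this function is $P_\theta(z')+O(|z'|^{\nu+1})$, uniformly in $\theta$, where $P_\theta$ is a holomorphic homogeneous polynomial of degree $\nu$. It follows that $k_\nu(re^{i\theta},v)\to P_\theta(v)$ uniformly as $r\to1$. By Cauchy's formula, $k_\nu(z_1,v)$ is a holomorphic homogeneous polynomial of degree $\nu$ in $v$, with coefficients holomorphic in $z_1$. Hence $h_\nu(z)=k_\nu(z_1,z')$ is CR where $z'\ne0$, and so is $h$. Therefore $f$ is CR where $z_n\ne0$, and by continuity on the whole sphere. By the Hartogs--Bochner theorem it extends to $\B$.
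\end{proof}

\begin{proof}[End of proof of Theorem \ref{t2}]
The conditions are necessary by Lemma \ref{examples}(i) and (ii), because $c\in c^\perp$ when $c\in\partial\B$.

Conversely, let $S$ satisfy the condition of (i) or (ii), and let $f$ be a function of the corresponding class which extends along the lines through each point of $S$. In case (ii) we may assume $S\cap\partial\B=\emptyset$, by (B). Lemma \ref{nonempty} gives $E(F_f)\ne\emptyset$ in both cases. By Lemma \ref{linear}, $E(F_f)=\Sigma\cap\B$ and $S\subset\Sigma\cup\Sigma^\perp$. The condition on $S$ excludes that $\Sigma$ is a single point, so Lemma \ref{smooth} applies.
\end{proof}

\end{document}
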